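# A SHORT PROOF OF ADAPTATION FOR GAUSSIAN FIELD PRIORS WITH A RANDOM BANDWIDTH

Claude

*Autonomous unpublished manuscript*

Van der Vaart and van Zanten showed that a smooth Gaussian field with an inverse Gamma bandwidth is a prior that adapts to unknown regularity. We give a short proof of their main theorem. Rounding the Taylor coefficients of the sample path shows that, with overwhelming probability, the path is close to a member of an explicit finite set. This one estimate provides the sieve and its entropy, and by the pigeonhole principle also the small-ball probability. In a separate section we correct a hypothesis in the original statement and improve the logarithmic factor for density estimation.

**1. Introduction.** A stationary Gaussian field $W$ with analytic sample paths is too smooth to be a good prior for a function of finite regularity. Shrinking its length scale repairs this [19], but the right amount depends on the regularity. Van der Vaart and van Zanten [21] proved that the choice can be left to the posterior. If $A^d$ is an independent Gamma variable, then the law of $t\mapsto W_{At}$ on $[0,1]^d$ gives the rate $n^{-\alpha/(2\alpha+d)}$, up to logarithms, for all Hölder exponents $\alpha$ at once. Their statistical results all come from one theorem on the prior, Theorem 3.1 of [21]. It bounds the mass of a ball around the true function from below and provides a sieve of small entropy.

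The proof in [21] works with the reproducing kernel Hilbert space (RKHS) at each fixed scale. The entropy of its unit ball is turned into a small-ball estimate by the theorems of Kuelbs and Li [12] and Li and Linde [15], whose proofs have to be reopened to follow the dependence on the scale. The sieve then needs Borell's inequality, a comparison of the RKHSs at different scales, and a separate argument for small scales. The later accounts and extensions that we know keep this plan (see [3, 4, 10] and [17]).

We cover the sample paths themselves. On a small cube their Taylor coefficients are normal variables with geometrically decreasing variances, so a union bound controls them all. The same sieve then serves every scale below a threshold. Moreover, two independent paths have a fair chance of falling in the same member of the cover, and their difference is distributed as $\sqrt2$ times one path. This is the small-ball estimate. None of the tools in the preceding paragraph is needed, nor is any correlation inequality. Beyond elementary probability and Fourier analysis, the proof uses only the extension of Hölder functions from a cube to $\mathbb R^d$.

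The ingredients have a history. Counting piecewise polynomials goes back to Kolmogorov and Tikhomirov [11], and is applied to the RKHS in [19, 21]. Sieves defined through derivatives of the sample paths were used for consistency in [7] and [18], and Gaussian Taylor coefficients are used for a small-ball problem in [14]. The link between finite approximating sets and small balls is known from quantization [5]; the argument with an independent copy appears, for instance, in [2]. To move the center of a ball we use the classical Cameron–Martin argument (cf. [13]). Our approximation of the true function is that of Lemmas 4.3 and 4.4 of [21]. All these steps are proved below. Our contribution is to base the whole theorem on one covering of the paths.

Section 2 states the statistical consequences and Section 3 the main theorem, whose complete proof occupies Sections 4 and 5. Section 6 contains two complements that are not part of this proof.

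1.1. *Notation.* Write $T=[0,1]^d$ and give $C(T)$ the uniform norm $\|\cdot\|_\infty$. The Hölder space $C^\alpha(T)$ consists of the functions whose derivatives of order $\lceil\alpha\rceil-1$ are Hölder continuous with exponent $\alpha-\lceil\alpha\rceil+1$. With $\hat w(\lambda)=(2\pi)^{-d}\int e^{i(\lambda,t)}w(t)\,dt$, the class $\mathcal A^{\gamma,r}(\mathbb R^d)$, for $\gamma,r>0$, consists of the continuous real functions with $\int e^{\gamma\|\lambda\|^r}|\hat w|^2\,d\lambda<\infty$.

We write $N(\varepsilon,B)$ for the least number of closed uniform balls of radius $\varepsilon$, centered in $B$, that cover $B$. For a multi-index $j$, the symbols $|j|$, $j!$ and $u^j$ have their usual meaning. Constants, including those implied by $\lesssim$, do not depend on $n$ or on the scales $a,b,R$.

**2. Main results.** In this section $W$ is the centered Gaussian field with covariance $\exp(-\|s-t\|^2)$, and $A^d$ is an independent Gamma variable. The unknown function $w$, with true value $w_0$, has the law of $(W_{At}:t\in T)$ as its prior. The posterior *contracts at rate* $\rho_n$ if, for large $M$, its mass at distance more than $M\rho_n$ from the truth tends to zero in probability. Put

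$$
\rho_n=\begin{cases}
n^{-\alpha/(2\alpha+d)}(\log n)^{(1+d)(4\alpha+d)/(4\alpha+2d)},& w_0\in C^\alpha(T),\\
n^{-1/2}(\log n)^{d+1},& w_0\in\mathcal A^{\gamma,r}(\mathbb R^d),\ r\ge2,\\
n^{-1/2}(\log n)^{d+1+d/(2r)},& w_0\in\mathcal A^{\gamma,r}(\mathbb R^d),\ r<2.
\end{cases}\tag{2.1}
$$

2.1. *Density estimation.* The data are $n$ independent draws from $p_{w_0}$, where $p_w=e^w/\int_Te^w$. The distance is the Hellinger distance $H$.

THEOREM 2.1. *The posterior contracts at rate $\rho_n$. For $w_0\in C^\alpha(T)$ it even contracts at rate $(n/\log n)^{-\alpha/(2\alpha+d)}$.*

2.2. *Fixed design regression.* The data are independent $N(w_0(t_i),\sigma_0^2)$ variables, for given $t_1,\dots,t_n\in T$. An unknown $\sigma_0$ receives a prior on a compact subinterval of $(0,\infty)$ containing it, with density bounded away from zero. The distance is $(n^{-1}\sum_i(w-w_0)^2(t_i))^{1/2}+|\sigma-\sigma_0|$.

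THEOREM 2.2. *In the regression model the posterior contracts at rate $\rho_n$.*

2.3. *Classification.* The data are $n$ independent copies of $(X,Y)\in T\times\{0,1\}$, where $X$ has law $G$ and $P(Y=1\mid X)=\Psi(w_0(X))$ for the logistic or probit link $\Psi$. The distance is $\|\Psi(w)-\Psi(w_0)\|_{L_2(G)}$.

THEOREM 2.3. *In the classification model the posterior contracts at rate $\rho_n$.*

The rates (2.1) are the ones proved in [21]. Theorems 2.1–2.3 there print the first logarithmic exponent without the factor $1+d$. However, they are deduced by setting $q=0$ in Theorem 3.1, and then $\kappa_1+\kappa_2$ is the exponent in (2.1). The second assertion of our Theorem 2.1 shows that the printed rate is nevertheless valid for densities. For regression and classification we do not prove that smaller exponent.

**3. Rescaled Gaussian fields.** Now let $W$ be any continuous centered Gaussian field on $\mathbb R^d$ such that, for a measure $\mu$ with Lebesgue density $f$ and some $\delta>0$,

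$$
EW_sW_t=\int e^{-i(\lambda,s-t)}\,\mu(d\lambda),\qquad \int e^{\delta\|\lambda\|}\,\mu(d\lambda)<\infty.\tag{3.1}
$$

Write $W^a=(W_{at}:t\in T)$. Let $A>0$ be independent of $W$, with a density $g$ such that, for all large $a$,

$$
C_1a^p\exp(-D_1a^d\log^qa)\le g(a)\le C_2a^p\exp(-D_2a^d\log^qa).\tag{3.2}
$$

Here $C_i,D_i>0$, $p\in\mathbb R$ and $q\ge0$. We seek sets $B_n\subset C(T)$ with

$$P(\|W^A-w_0\|_\infty\le\varepsilon_n)\ge e^{-n\varepsilon_n^2},\tag{3.3}$$

$$P(W^A\notin B_n)\le e^{-Ln\varepsilon_n^2},\tag{3.4}$$

$$\log N(\bar\varepsilon_n,B_n)\le n\bar\varepsilon_n^2.\tag{3.5}$$

THEOREM 3.1. *Assume (3.1) and (3.2), and fix $L\ge4$. In each of the following cases there are constants $K,\bar K$ and closed sets $B_n$ that satisfy (3.3)–(3.5) for all large $n$.*

(i) *The function $w_0$ is in $C^\alpha(T)$, the density $f$ is bounded away from zero near the origin, and*

$$
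\varepsilon_n=Kn^{-\alpha/(2\alpha+d)}(\log n)^{\kappa_1},\qquad \bar\varepsilon_n=\bar K\varepsilon_n(\log n)^{\kappa_2},
$$

*where $\kappa_1=((1+d)\vee q)/(2+d/\alpha)$ and $\kappa_2=(1+d-q)/2$.*

(ii) *The function $w_0$ extends to an element of $\mathcal A^{\gamma,r}(\mathbb R^d)$, we have $f(\lambda)\ge C_3\exp(-D_3\|\lambda\|^\nu)$ with $C_3,D_3,\nu>0$, and*

$$
\varepsilon_n=\begin{cases}Kn^{-1/2}(\log n)^{(d+1)/2},&r\ge\nu,\\ Kn^{-1/2}(\log n)^{(d+1)/2+d/(2r)},&r<\nu,\end{cases}\qquad \bar\varepsilon_n=\bar K\varepsilon_n(\log n)^{(d+1)/2}.
$$

For $L=4$ this is Theorem 3.1 of [21], with two differences in formulation. First, the printed statement displays one constant in each case. Its proof takes both $\varepsilon_n$ and $\bar\varepsilon_n$ to be large multiples of the indicated rates, and so do we.

Second, [21] assumes that $f$ decreases along rays from the origin. We do not need this. In case (i) we state the lower bound on $f$ that the proof in [21] uses through its Lemma 4.3. For $\mu\neq0$, monotonicity implies this bound if $d=1$, if $f$ is isotropic, or if $f$ is continuous at zero. In general it does not, and Section 6.1 shows that (i) is false under monotonicity alone.

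The passage to posterior rates is the same as in [21], and rests on the following standard result. It combines the general theorems of [6, 8, 9] with the comparisons of distances in Section 3 of [20].

*For each model of Section 2 and each $w_0\in C(T)$ there is an $L$ with the following property. Suppose that a sequence of priors on $C(T)$, in place of the law of $W^A$, satisfies (3.3)–(3.5), with $\varepsilon_n\vee\bar\varepsilon_n\to0$ and $n\varepsilon_n^2\ge\log n$. Then the posterior contracts at rate $\varepsilon_n\vee\bar\varepsilon_n$.*

The prior of Section 2 has $q=0$ and $f(\lambda)=(4\pi)^{-d/2}e^{-\|\lambda\|^2/4}$. Thus Theorem 3.1, with $\nu=2$, gives the rates (2.1) in all three models.

**4. Auxiliary results.** Regard the complex space $L_2(\mu)$ as a real Hilbert space with inner product $\operatorname{Re}\int\psi_1\bar\psi_2\,d\mu$. Sending an orthonormal basis to independent standard normal variables defines a linear isometry $I$ onto a space of centered, jointly Gaussian variables. Put $e_t(\lambda)=e^{-i(\lambda,t)}$. Only the law of $W$ matters, so by (3.1) we may take $W$ to be a continuous version of $t\mapsto I(e_t)$.

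The first lemma is the covering estimate.

LEMMA 4.1. *There are constants $C,n_0$ such that, for $n\ge n_0$ and $1\le R\le n$, some union $B$ of at most $\exp(CR^d(\log n)^{1+d})$ closed subsets of $C(T)$, each of diameter at most $1/n$, satisfies*

$$P(W^a\notin B)\le e^{-n}\qquad\text{for all }0<a\le R.$$

PROOF. Let $m=\lceil8\sqrt d\,R/\delta\rceil$. By (3.1), for large $n$,

$$
\int\exp\bigl(8\sqrt d\,R\|\lambda\|/m\bigr)\,\mu(d\lambda)\le\sqrt n.\tag{4.1}
$$

Divide $T$ into the $m^d$ cubes $c+T/m$, with corners $c$ in $\Gamma_m=\{0,1/m,\dots,1-1/m\}^d$, assigning common faces by a fixed rule. For $u\in T$ the exponential series gives

$$
e_{a(c+u/m)}=\sum_j\psi_{c,j}u^j,\qquad \psi_{c,j}(\lambda)=e_{ac}(\lambda)\frac{(-ia\lambda/m)^j}{j!}.
$$

The inequality $x^l/l!\le e^x$, applied in each coordinate, shows that $4^{|j|}|\psi_{c,j}(\lambda)|\le\exp(4\sqrt d\,R\|\lambda\|/m)$. Hence $\|\psi_{c,j}\|_{L_2(\mu)}\le n^{1/4}4^{-|j|}$, and the series converges in $L_2(\mu)$. Applying $I$ we find

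$$
W^a_{c+u/m}=\sum_j\xi_{c,j}u^j,\tag{4.2}
$$

where $\xi_{c,j}=I(\psi_{c,j})$ is centered normal with standard deviation at most $n^{1/4}4^{-|j|}$. Since $\sum_jE|\xi_{c,j}|<\infty$, both sides are almost surely continuous in $u$. Therefore, almost surely, (4.2) holds for all $c$ and $u$ simultaneously.

By the normal tail bound and $m\lesssim n$, for large $n$,

$$
P\bigl(|\xi_{c,j}|>n2^{-|j|}\text{ for some }c,j\bigr)\le2m^d\sum_j\exp\bigl(-\tfrac12n^{3/2}4^{|j|}\bigr)\le e^{-n}.
$$

Suppose that this event does not occur, and let $k=\lceil3\log_2n\rceil$. In (4.2) keep the $k^d$ terms with $j_1,\dots,j_d<k$, and round their coefficients toward zero to multiples of $n^{-2}$. For large $n$ the uniform error is at most

$$nd\,2^{d-k}+k^dn^{-2}\le1/(2n).$$

The result is a piecewise polynomial with $(mk)^d$ coefficients in $n^{-2}\mathbb Z\cap[-n,n]$. The set $F$ of all such piecewise polynomials does not depend on $a$, and

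$$\log\#F\le(mk)^d\log(2n^3+1)\lesssim m^d(\log n)^{1+d}.\tag{4.3}$$

As $m\lesssim R$, we can take for $B$ the union over $v\in F$ of the sets $\{w\in C(T):\|w-v\|_\infty\le1/(2n)\}$. □

Next we deduce a lower bound for the mass of a ball. For integrable $\chi:\mathbb R^d\to\mathbb C$ put, with $0/0=0$,

$$
h_\chi(t)=\operatorname{Re}\int e_t(\lambda)\chi(\lambda)\,d\lambda,\qquad J_a(\chi)=a^d\int\frac{|\chi(\lambda)|^2}{f(\lambda/a)}\,d\lambda.
$$

LEMMA 4.2. *For $n\ge n_0$, $1\le a\le n$ and every such $\chi$,*

$$-\log P(\|W^a-h_\chi\|_\infty\le1/n)\lesssim a^d(\log n)^{1+d}+J_a(\chi).$$

PROOF. Apply Lemma 4.1 with $R=a$, and let $S$ be the number of sets in the union. One of them contains $W^a$ with probability at least $1/(2S)$. It therefore contains both $W^a$ and an independent copy $\tilde W^a$ with probability at least $(2S)^{-2}$. Because $W^a-\tilde W^a$ is distributed as $\sqrt2\,W^a$,

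$$P(\|W^a\|_\infty\le1/n)\ge(2S)^{-2}.$$

To move the center, assume that $J=J_a(\chi)$ is finite and set $Z=I(\psi)$, for $\psi(\lambda)=a^d\,\overline{\chi(a\lambda)}/f(\lambda)$. A change of variables gives $EZ^2=J$ and $EW^a_tZ=h_\chi(t)$. For any finite linear combination $X$ of values of $W^a$ we have $Ee^{X-Z-J/2}=Ee^{X-E(XZ)}$. So weighting the probability measure by $e^{-Z-J/2}$ turns the law of $W^a$ into that of $W^a-h_\chi$. Thus

$$
\begin{aligned}
P(\|W^a-h_\chi\|_\infty\le1/n)&=e^{-J/2}E\bigl[e^{-Z};\,\|W^a\|_\infty\le1/n\bigr]\\
&=e^{-J/2}E\bigl[\cosh Z;\,\|W^a\|_\infty\le1/n\bigr]\ge e^{-J/2}(2S)^{-2},
\end{aligned}
$$

where the second equality holds because $(W^a,Z)$ and $(-W^a,-Z)$ have the same law. □

It remains to find a center near $w_0$.

LEMMA 4.3. *Under the conditions of Theorem 3.1, for every large $a$ there is a $\chi$ with $J_a(\chi)\lesssim a^d$ and $\|h_\chi-w_0\|_\infty\lesssim\eta(a)$. Here, for some $\gamma'>0$,*

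$$
\eta(a)=\begin{cases}a^{-\alpha}&\text{in case (i)},\\ e^{-\gamma'a^r}&\text{in case (ii) with }r<\nu,\\ 0&\text{in case (ii) with }r\ge\nu.\end{cases}
$$

PROOF. In case (i), extend $w_0$ to a compactly supported element of $C^\alpha(\mathbb R^d)$ ([16], Chapter VI). In both cases $\hat w_0$ is then square integrable, and $f$ is bounded away from zero on a ball around the origin of radius at most one. Let $\theta:\mathbb R^d\to[0,1]$ be smooth, even, supported in this ball, and equal to one for $\|\lambda\|\le\tau$, where $\tau>0$. The function $\chi_a(\lambda)=\hat w_0(\lambda)\theta(\lambda/a)$ satisfies $J_a(\chi_a)\lesssim a^d$.

In case (i), write $\theta(\lambda)=\int e^{i(\lambda,s)}\phi(s)\,ds$ for a real Schwartz function $\phi$. Since $\theta=1$ near zero, $\phi$ has integral one and all its other moments vanish. Also $h_{\chi_a}(t)=\int w_0(t-s/a)\phi(s)\,ds$. Hence

$$
h_{\chi_a}(t)-w_0(t)=\int\Delta(t,-s/a)\phi(s)\,ds,\qquad \Delta(t,s)=w_0(t+s)-\sum_{|j|<\alpha}D^jw_0(t)\frac{s^j}{j!}.\tag{4.4}
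$$

Taylor's theorem gives $|\Delta(t,s)|\lesssim\|s\|^\alpha$, so the error is $O(a^{-\alpha})$.

In case (ii), $\int e^{\gamma\|\lambda\|^r/4}|\hat w_0|\,d\lambda$ is finite by the Cauchy–Schwarz inequality. By Fourier inversion,

$$\|h_{\chi_a}-w_0\|_\infty\le\int_{\|\lambda\|>\tau a}|\hat w_0|\,d\lambda\lesssim e^{-\gamma(\tau a)^r/4}.$$

If $r\ge\nu$, take $\chi=\hat w_0$ instead, so that $h_\chi=w_0$. For $a^\nu\ge D_3/\gamma$ we have $D_3\|\lambda/a\|^\nu\le\gamma(1+\|\lambda\|^r)$, and again $J_a(\chi)\lesssim a^d$. □

**5. Proof of Theorem 3.1.** Integrating (3.2) shows that, for $b$ and $R$ larger than a constant $b_0$,

$$
-\log P(b\le A\le2b)\lesssim b^d\log^qb,\qquad P(A>R)\le\exp\bigl(-\tfrac12D_2R^d\log^qR\bigr).
$$

Take $b_0$ so large that Lemma 4.3 applies for $a\ge b_0$. For $b_0\le b\le n/2$, condition on $A=a\in[b,2b]$. Lemmas 4.2 and 4.3 give

$$
-\log P\bigl(\|W^A-w_0\|_\infty\le C\eta(b)+1/n\bigr)\le Cb^d\bigl((\log n)^{1+d}+\log^qb\bigr).\tag{5.1}
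$$

For $b_0\le R\le n$, let $B_n$ be the set of Lemma 4.1. Then

$$
P(W^A\notin B_n)\le e^{-n}+\exp\bigl(-\tfrac12D_2R^d\log^qR\bigr),\qquad \log N(1/n,B_n)\le CR^d(\log n)^{1+d}.\tag{5.2}
$$

We now choose $b$ and $R$. In all cases $\bar\varepsilon_n\ge1/n$ for large $n$, $\varepsilon_n\to0$ and $n\varepsilon_n^2\to\infty$. In particular, (3.4) holds as soon as $\frac12D_2R^d\log^qR\ge(L+1)n\varepsilon_n^2$.

5.1. *Hölder smoothness.* Let $b^{2\alpha+d}=n/(\log n)^{(1+d)\vee q}$, so that $\varepsilon_n=Kb^{-\alpha}$. In (5.1) the radius is $O(b^{-\alpha})$ and the right side is $O(nb^{-2\alpha})$. This gives (3.3) for large $K$.

Let $R^d=Mn\varepsilon_n^2/(\log n)^q$. Since $\log R\sim(\log n)/(2\alpha+d)$, we obtain (3.4) for large $M$. The entropy in (5.2) is at most $CMn\varepsilon_n^2(\log n)^{1+d-q}$, which gives (3.5) with $\bar K^2=CM$.

5.2. *Infinite smoothness.* If $r\ge\nu$, let $b=b_0$. If $r<\nu$, let $b=((\log n)/\gamma')^{1/r}$. In (5.1) the radius is $O(1/n)$ and the right side is $O(b^d(\log n)^{1+d})$. This gives (3.3) for large $K$.

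Let $R^d=Mn\varepsilon_n^2$. Then (3.4) holds for large $M$. The entropy in (5.2) is at most $CMn\varepsilon_n^2(\log n)^{1+d}$, which gives (3.5) with $\bar K^2=CM$. The theorem is proved. □

**6. Complements.** This section supports the comments on the printed statements of [21] made in Sections 2 and 3.

6.1. *Monotonicity alone does not suffice.* Let $d=2$ and

$$f(\lambda)=\exp(-\|\lambda\|-|\lambda_2/\lambda_1|),\qquad w_0(t)=\sum_{l\ge1}2^{-l/2}\cos(2^lt_2),$$

reading the quotient as zero if $\lambda_1=0$. Then $f$ is even, positive and strictly decreasing along rays, and (3.1) holds. The Weierstrass function $w_0$ belongs to $C^{1/2}(T)$.

Fix a smooth probability density $\zeta$ on $\mathbb R^2$ supported in $T$. For $\omega$ a power of two, put $\Lambda(w)=\int w(t)\zeta(t)\cos(\omega t_2)\,dt$. The transform $\hat\zeta$ decreases faster than any power, and every nonzero frequency $2^l\pm\omega$ has modulus at least $\omega/2$. Hence $\Lambda(w_0)\sim\frac12\omega^{-1/2}$. On the other hand, for every $s>0$ and uniformly in $a>0$,

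$$\operatorname{Var}\Lambda(W^a)\lesssim\int\bigl|\hat\zeta((0,\omega)-a\lambda)\bigr|^2\,\mu(d\lambda)=O(\omega^{-s}).$$

Indeed, almost everywhere on the set $\|(0,\omega)-a\lambda\|\le\sqrt\omega$ we have $|\lambda_2/\lambda_1|\ge\sqrt\omega-1$, so this set has $\mu$-measure $O(e^{-\sqrt\omega})$. Outside it the integrand is $O(\omega^{-s})$.

For small $\varepsilon$, take the largest $\omega$ with $\omega^{-1/2}\ge8\varepsilon$. Then $\|W^A-w_0\|_\infty\le\varepsilon$ forces $\Lambda(W^A)\ge\frac14\omega^{-1/2}$. By the normal tail bound, applied given $A$, the quantity $-\log P(\|W^A-w_0\|_\infty\le\varepsilon)$ grows faster than every power of $1/\varepsilon$. So (3.3) fails whenever $\varepsilon_n$ decreases polynomially in $n$.

6.2. *The faster rate in Theorem 2.1.* Take the prior of Section 2 and $w_0\in C^\alpha(T)$. Write $\ell=\log n$, $\omega=(n/\ell)^{1/(2\alpha+d)}$ and $\varepsilon_n=K\omega^{-\alpha}$, so that $n\varepsilon_n^2=K^2\omega^d\ell$. Throughout, $n$ is large.

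Now $\int e^{y\|\lambda\|}\,d\mu\le2^{d/2}e^{2y^2}$, and so (4.1) already holds for $m=\lceil32\sqrt d\,R/\sqrt\ell\rceil$. By (4.3), Lemmas 4.1 and 4.2 therefore hold with $\ell^{1+d/2}$ in place of $\ell^{1+d}$, for scales $R,a\ge\sqrt\ell$. (This exponent was found for heat kernel priors in [4], where sharp rates are obtained by tuning the prior on the scale to $q=1+d/2$.)

Let $b=M\omega/\sqrt\ell$ and $a\in[b,2b]$, and use the center $h_{\chi_\omega}$, which is within $O(\omega^{-\alpha})$ of $w_0$. For each $s$, the remainder $\Delta(\cdot,s)$ in (4.4) vanishes outside two translates of the support of $w_0$, so its $L_2$-norm is $O(\|s\|^\alpha)$. Minkowski's inequality and Plancherel's theorem give $\|\chi_a-\hat w_0\|_2\lesssim a^{-\alpha}$. As $a\le\omega$, also $\|\chi_\omega-\chi_a\|_2\lesssim a^{-\alpha}$, and this difference vanishes for $\|\lambda\|>\omega$. Thus

$$
J_a(\chi_\omega)\le2J_a(\chi_a)+2J_a(\chi_\omega-\chi_a)\lesssim a^d\bigl(1+n^{1/(4M^2)}a^{-2\alpha}\bigr)\lesssim a^d
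$$

for a large constant $M$. Since $b^d\ell^{1+d/2}=M^d\omega^d\ell$, the argument for (5.1) yields (3.3) for large $K$.

Next we show that paths at much larger scales rarely come near the truth. We sample them on a grid, an idea of Tsirelson described in [1]. Fix $0<\beta<\alpha/(2\alpha+d)$ and let $U=\{w:H(p_w,p_{w_0})\le n^{-\beta}\}$. From here on put $m=\lceil M'\omega\rceil$ and $R=\pi m\sqrt{d/(\beta\ell)}$, and let $R\le a\le m\ell^2$. The field $W^a$ has spectral density $a^{-d}f(\lambda/a)$, and the functions $e_c$, $c\in\Gamma_m$, are orthogonal on $[-\pi m,\pi m]^d$. Restricting the spectral integral to this cube gives, for $u\in T$ and real $x_c$,

$$
\operatorname{Var}\sum_cx_cW^a_{c+u/m}\ge(m/a)^de^{-d\pi^2m^2/(4a^2)}\sum_cx_c^2\ge n^{-\beta}\sum_cx_c^2.
$$

So each value of $W^a$ on the grid $\Gamma_m+u/m$ has conditional variance at least $n^{-\beta}$ given any of the others.

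If $w\in U$, then by Markov's inequality $|\log(p_w/p_{w_0})|\le Cn^{-\beta}$ outside a set of Lebesgue measure at most $1/4$. By Markov's inequality again, for a set of $u\in T$ of measure at least $1/2$, at least half of the grid $\Gamma_m+u/m$ avoids the exceptional set. On that part of the grid $w-w_0$ oscillates by at most $2Cn^{-\beta}$. Apply Fubini's theorem, sum over the subsets of the grid, and reveal the values of $W^a$ on each subset one at a time. This gives

$$P(W^a\in U)\le2\cdot2^{m^d}\bigl(2Cn^{-\beta/2}\bigr)^{m^d/2-1}\le n^{-\beta m^d/5}.$$

Let $B_n$ be the set of the sharpened Lemma 4.1 for this $R$. Then $\log N(1/n,B_n)\lesssim R^d\ell^{1+d/2}\lesssim n\varepsilon_n^2$, and for a large constant $M'$,

$$P(W^A\in U\setminus B_n)\le e^{-n}+n^{-\beta m^d/5}+P(A>m\ell^2)\le e^{-(L+1)n\varepsilon_n^2}.$$

The set $U$ contains the uniform $\varepsilon_n$-ball around $w_0$. Hence the prior conditioned on $U$ satisfies (3.3)–(3.5) with $\bar\varepsilon_n$ a multiple of $\varepsilon_n$, and its posterior contracts at rate $\varepsilon_n$. This posterior is the original one conditioned on $U$. By the first assertion of Theorem 2.1, the posterior mass of $U$ tends to one in probability, and the second assertion follows. □
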